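# Population-Independent False Alarm Rates for Gravitational Wave Lensing: A Guarantee from Isotropy and Its Optimality

Claude

*Autonomous unpublished manuscript*

## Abstract

Strong lensing of a gravitational wave (GW) produces repeated signals, and two unrelated mergers can imitate such a pair by chance. The rate of these false alarms is at present estimated from an assumed source population, and the estimate holds only for that population. In this study, we remove this assumption. We construct a statistic whose expected number of false pairs is at most a chosen value $\alpha$, for every distribution of masses, spins and distances and for every merger rate. The only astrophysical inputs to the guarantee are isotropy and independent, uniform arrival times. In its Bayesian form, the statistic is the lensing Bayes factor divided by a catalog sum of intrinsic-parameter overlaps and by a calibration factor $c$. No statistic with the same guarantee exceeds it on average by more than a factor $e^2c$, and $c=1$ when the angular and intrinsic measurements separate. For loud, non-degenerate signals, we find that the least $\alpha$ that any search can guarantee at fixed efficiency is of order $(1+M\sigma^k)\,\sigma^m\Delta/T$, and our construction attains it. Here $M$ is the number of pairs, $k$ intrinsic and $m$ angular parameters are measured to precision $\sigma$, $\Delta$ is the longest lensing delay, and $T$ is the observing time. This improves on the guarantee of every method that judges a pair in isolation by a factor of order $\min(M,\sigma^{-k})$. Once $M\sigma^k\gtrsim1$, it matches the order of the best search that knows the true population.

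## 1. Introduction

Hundreds of GW signals from merging compact binaries have been detected, and roughly one in a thousand is expected to be strongly lensed by a galaxy or a cluster (Wierda et al. 2021; Barsode et al. 2026a). The images of a lensed source share its frequency evolution. They differ in amplitude, arrival time and Morse phase (Dai & Venumadhav 2017). Searches through the first part of the fourth observing run have found no significant pair (LVK 2025; Barsode et al. 2026b).

Lensing searches rank a pair of events by its own data. Bayesian methods use posterior overlaps (Haris et al. 2018; Barsode et al. 2025) or joint parameter estimation (Janquart et al. 2021; Lo & Magaña Hernandez 2023). Cross-correlation methods such as `GLANCE` (Chakraborty & Mukherjee 2024) and `OCCAM` (Kopty et al. 2026) compare the strains directly.

All of these methods face chance coincidences between unlensed sources (Çalışkan et al. 2023), which time-delay information helps to suppress (Wierda et al. 2021; Hannuksela et al. 2025). Chakraborty & Mukherjee (2025) estimated the resulting false alarm rate (FAR) for `GLANCE`. In a simulated catalog of 469 events, they found that about $0.01\%$ of the pairs exceed a lensing signal-to-noise ratio (SNR) of 1.5. Barsode et al. (2026a) obtained deeper forecasts with a near-optimal Bayes factor.

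These estimates are conditional on a population model. Barsode et al. (2026b) state this explicitly, and their leading candidates lie at the sparsely sampled high-mass edge of the population. Cheung et al. (2023) proposed a nonparametric reconstruction to reduce the model dependence. To our knowledge, no earlier work bounds the lensing FAR for every population or determines what such a bound must cost. In this work, we do both.

We use several ideas from statistics. Calibrating coincidences against the observed sample goes back to Knox (1964), and Liang et al. (2025) prove guarantees for time-shift methods. Statistics whose sum has a bounded null expectation are called compound e-values (Ignatiadis et al. 2024), and Koning (2023) constructs e-values from exact symmetries of the data. We compare statistics by the mean-ratio criterion of Larsson et al. (2025). The new difficulty here is that isotropy is a symmetry of the sources but not of the data, since the antenna patterns and the noise do not rotate with a source.

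The work is arranged as follows. In Section 2, we describe the catalog. In Section 3, we introduce the statistic. In Section 4, we bound its false alarms and derive a limit on every competing search. Section 5 treats the calibration, and Section 6 gives the cost of not knowing the population. In Section 7, we discuss limitations and prospects. All results are analytic, and the longer proofs are in the appendices.

## 2. Mathematical description of the catalog

We divide the parameters of an event into three groups:

- $\theta$ contains everything whose distribution is uncertain: detector-frame masses, spins, apparent distance and, if needed, the Morse index.
- $\Omega$ contains the sky direction and the orientation of the binary. By isotropy, it is uniformly distributed.
- $t$ is the arrival time, which is uniform over an observing period of length $T$.

Let $x$ denote the data of one event, including its time. For a detected source with parameters $\theta$, the density of $x$ is

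$$
p_\theta(x)=\frac{\mathbf 1_{\rm det}(x)}{P_{\rm det}(\theta)}\int d\Omega\int_0^T\frac{dt}{T}\;p(x\mid\theta,\Omega,t). \tag{1}
$$

Here $\mathbf 1_{\rm det}$ is the selection cut and $P_{\rm det}$ normalizes the density. The function $p_\theta$ is fixed by the waveforms, the detectors and the noise, which may vary with time. We take it to be positive on the detection region, as it is for Gaussian noise. Given their values of $\theta$, unlensed events are independent of one another and of the rest of the catalog.

A *population* $\pi$ is any distribution of $\theta$ among detected events. It gives the density $p_\pi=\int p_\theta\,\pi(d\theta)$. We condition on the number $N\ge3$ of events, so the merger rate does not enter. There are $M=N(N-1)/2$ pairs, labelled by $I$. We write $\mathbb E_\pi$ for the expectation over $N$ independent events drawn from $p_\pi$.

A search has **population-independent level $\alpha$** if its expected number of reported pairs under $\mathbb E_\pi$ is at most $\alpha$ for every $\pi$. Its FAR is then at most $\alpha/T$, and its probability of reporting any false pair in an unlensed catalog is at most $\alpha$.

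To measure sensitivity, we need a reference model. Let $\pi_0$ be a reference population, with density $p_0$ and expectation $\mathbb E_0$. Let $\ell(x,x')$ be the symmetrized density of two detected images of one source. The lensing Bayes factor is

$$
B(x,x')=\frac{\ell(x,x')}{p_0(x)\,p_0(x')}. \tag{2}
$$

We write $Q$ for the law of a catalog with one lensed pair, at a random position $*$, and $N-2$ events from $p_0$. The *efficiency* of a search is the probability under $Q$ that it reports the pair $*$.

The closest astrophysical imitation of a lensed pair is a pair of *twins*: two different sources with matching intrinsic parameters but independent angles and times. Let $\nu$ be any symmetric distribution of $(\theta,\theta')$. The natural choice is the distribution for two lensed images. The twin Bayes factor is

$$
b(x,x')=\int\nu(d\theta,d\theta')\,\frac{p_\theta(x)}{p_0(x)}\,\frac{p_{\theta'}(x')}{p_0(x')},
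\qquad \bar b=\frac1M\sum_I b_I . \tag{3}
$$

Since $p_\theta/p_0$ is the posterior of $\theta$ divided by its prior, $b$ is a posterior overlap with the angles and times left out.

## 3. Structure of the population-independent statistic

We choose two non-negative, symmetric functions of a pair:

- A *score* $f$ measures how lensed the pair looks. It may be the Bayes factor, or the indicator that a cross-correlation SNR exceeds a threshold.
- A *weight* $g$ measures how similar the two events are in the parameters $\theta$.

The total weight of the catalog is $S=\sum_I g_I$. For a given pair $(x,x')$, let $\xi$ denote the other $N-2$ events, so that $S=S(x,x';\xi)$.

A *calibration factor* is any measurable function $c(\xi)\in(0,\infty]$ such that, for all $\theta$ and $\theta'$,

$$
\iint p_\theta(x)\,p_{\theta'}(x')\,\frac{f(x,x')}{S(x,x';\xi)}\,dx\,dx'
\;\le\;c(\xi)\iint p_\theta(x)\,p_{\theta'}(x')\,\frac{g(x,x')}{S(x,x';\xi)}\,dx\,dx'. \tag{4}
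$$

We read $0/0$ as zero. This condition involves no average over a population. The statistic is

$$
\Lambda_I=\frac{f_I}{c(\xi_I)\,S}, \tag{5}
$$

with $\Lambda_I=0$ if $c=\infty$. We report the pair $I$ when $\Lambda_I\ge1/\alpha$.

In this construction, each pair receives the share $g_I/S$ of the allowed false alarms, and equation (4) ensures that it does not exceed that share on average. If the true population is crowded with similar sources, $S$ grows and the threshold on $f$ rises.

The *Bayesian choice* is $f=B$ and $g=b$. It gives

$$
\Lambda_I=\frac{B_I}{c\,M\,\bar b}. \tag{6}
$$

## 4. False positives of the statistic and the limit on any search

A short delay does not by itself exclude an astrophysical false alarm. Consider stationary detectors and a statistic that depends on the arrival times only through the orientation of the Earth. Its false alarm probability is periodic in each time, with a period of one sidereal day. On longer scales, the delays $s$ of false pairs therefore follow the density $2(1-s/T)/T$ of all pairs, which is largest at $s=0$. An absence of short-delay false pairs in one simulated catalog is thus not a guarantee. The following result gives one.

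**Result 1 (guarantee).** *Let $\mathcal U$ be the set of pairs of unlensed events. For any values of their parameters $\theta$, and whatever else the catalog contains,*

$$
\mathbb E\sum_{I\in\mathcal U}\Lambda_I\le1 . \tag{7}
$$

*Hence the search $\Lambda_I\ge1/\alpha$ has population-independent level $\alpha$.*

*Proof.* Fix $I\in\mathcal U$ and condition on $\xi_I$. The two events are independent, with densities $p_\theta$ and $p_{\theta'}$. Equation (4) gives $\mathbb E[\Lambda_I\mid\xi_I]\le\mathbb E[g_I/S\mid\xi_I]$. Averaging over $\xi_I$ and summing over pairs,

$$
\mathbb E\sum_{I\in\mathcal U}\Lambda_I\le\mathbb E\sum_{I\in\mathcal U}\frac{g_I}{S}\le1 .
$$

The number of reported pairs in $\mathcal U$ is at most $\alpha\sum_{\mathcal U}\Lambda_I$. Averaging over the parameters $\theta$ gives the statement for every $\pi$. ∎

A wrong reference population or lens model can therefore reduce the efficiency, but it cannot invalidate the FAR. The bound is also stable under errors in equation (1). If the true single-event densities lie between $p_\theta/\kappa$ and $\kappa p_\theta$, each side of equation (4) changes by at most a factor $\kappa^2$, and the level is at most $\kappa^4\alpha$.

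We next show that the division by $\bar b$ in equation (6) cannot be avoided.

**Result 2 (limit on any search).** *Let $\Lambda'_I\ge0$ be any functions of the whole catalog with $\mathbb E_\pi\sum_I\Lambda'_I\le1$ for every $\pi$. Then, for every $\nu$,*

$$
\mathbb E_0\Big[\bar b\sum_I\Lambda'_I\Big]\le e^2 . \tag{8}
$$

*Consequently, the statistic of equation (6) satisfies, whenever $c$ is finite,*

$$
\mathbb E_Q\left[\frac{\Lambda'_*}{c\,\Lambda_*}\right]\le e^2 . \tag{9}
$$

*Proof.* Fix $(\theta,\theta')$ and consider the population

$$
\pi=\Big(1-\frac2N\Big)\pi_0+\frac1N\,\delta_\theta+\frac1N\,\delta_{\theta'} .
$$

Expand $\prod_i p_\pi(x_i)$, and keep only the terms with one factor $p_\theta$ and one factor $p_{\theta'}$. There is one such term for each of the $N(N-1)$ ordered pairs. Averaging over $\nu$, we obtain

$$
\int\nu(d\theta,d\theta')\prod_i p_\pi(x_i)\;\ge\;\Big(1-\frac1N\Big)\Big(1-\frac2N\Big)^{N-2}\,\bar b\,\prod_i p_0(x_i). \tag{10}
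$$

The prefactor is at least $e^{-2}$ (Appendix A). Multiply equation (10) by $\sum_I\Lambda'_I$ and integrate over the data. The left side is at most 1, which proves equation (8).

Under $Q$, the event $*=I$ and the data have the joint density $M^{-1}B_I\prod_ip_0(x_i)$. Since $c\Lambda_I=B_I/(M\bar b)$, the left side of equation (9) is at most $\mathbb E_0[\bar b\sum_I\Lambda'_I]$. ∎

Result 2 also compares efficiencies. Take any search of population-independent level $\alpha$, and let $\Lambda'_I=1/\alpha$ for its reported pairs and zero otherwise. Suppose $c\le c_{\max}$, and let $K>0$. By Markov's inequality, $\Lambda'_*\le Kc\Lambda_*$ except with probability $e^2/K$. Our search at level $Kc_{\max}\alpha$ therefore has at least the efficiency of the competitor, minus $e^2/K$. This holds for any network and at any SNR.

## 5. Details of the calibration

The factor $c$ is the only place where the coupling of angles and intrinsic parameters enters the guarantee. We obtain it in three settings.

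1. **General network.** The smallest admissible $c(\xi)$ is the supremum over $(\theta,\theta')$ of the ratio of the two integrals in equation (4). These are averages over angles, times and noise at fixed source parameters. Any upper bound on the supremum preserves Result 1.

2. **Separable measurements.** Suppose that $x=(u,v)$ and that the law of $v$ given $u$ does not depend on $\theta$. For any score $f$, let $g(u,u')$ be the conditional mean of $f$ given $(u,u')$ for two unlensed events. Then $S$ does not depend on $(v,v')$. Integrating over $(v,v')$ makes the two integrals in equation (4) equal, so $c=1$.

   Suppose also that $(u,u')$ has the same law for lensed images as for twins. The conditional mean of $B$ is then $\ell(u,u')/[p_0(u)p_0(u')]=b$, so the Bayesian choice has $c=1$.

   An example is the linear-signal model, in which the estimates $(\hat\theta,\hat\Omega)$ have Gaussian errors with a constant covariance and the angles are uniform on a torus. Here $u=\hat\theta$ and $v=(\hat\Omega,t)$. The errors of $\hat\theta$ and $\hat\Omega$ may be arbitrarily correlated, because $\hat\Omega$ remains uniform given $\hat\theta$.

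3. **Loud events.** For real networks, the errors depend on the angles and the measurements do not separate. Write $\theta=(\lambda,a)$, where $\lambda$ is shared by the images (masses and spins) and $a$ is not (apparent distance and Morse index). Let hats denote maximum-likelihood estimates, $\sigma$ the measurement precision, $\Delta$ the longest delay searched, and $d$ the distance in each parameter space. We take

$$
f=\mathbf 1\big\{|t-t'|\le\Delta,\;\; d(\hat\lambda,\hat\lambda')+d(\hat\Omega,\hat\Omega')\le K\sigma\big\},
\qquad g=e^{-d(\hat\lambda,\hat\lambda')/\sigma}, \tag{11}
$$

   with $K$ a constant. Under the conditions of Section 6.1, Appendix B shows that $c=C_1\sigma^m\Delta/T$ is admissible, where $m$ is the number of measured angles. The constant $C_1$ does not depend on the catalog. This search needs no reference population.

## 6. Results: the cost of not knowing the population

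### 6.1 The least achievable false alarm rate for loud events

We assume the following, for some constant $A\ge1$, with $0<\sigma\le1$ and $0<\Delta\le T$.

**(L1) Dimensions.** The parameters $\lambda$, $\Omega$ and $a$ range over compact metric spaces, with probability measures $d\lambda$, $d\Omega$ and $\mu(da)$. A ball of radius $s\le1$ has measure between $s^k/A$ and $As^k$ in the $\lambda$ space, and between $s^m/A$ and $As^m$ in the $\Omega$ space.

**(L2) Measurement.** Every source is detected. The data are the time $t$ and a whitened strain $y=h(\lambda,a,\Omega,t)+n$, where $h$ is continuous and $n$ is standard Gaussian noise in $D$ dimensions. With $d_{\rm tot}=d(\lambda,\lambda')+d(\Omega,\Omega')$, we have, for all parameter values,

$$
\|h(\lambda,a,\Omega,t)-h(\lambda',a',\Omega',t)\|\ge\frac{d_{\rm tot}}{A\sigma},
\qquad
\|h(\lambda,a,\Omega,t)-h(\lambda',a,\Omega',t)\|\le\frac{A\,d_{\rm tot}}{\sigma}. \tag{12}
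$$

**(L3) Model under which efficiency is measured.** The population $\pi_0$ has a density between $1/A$ and $A$ relative to $d\lambda\,\mu(da)$. Lensed images share $(\lambda,\Omega)$ and have $|t-t'|\le\Delta$. Their parameters have a density at most $AT/\Delta$ relative to

$$
d\rho=d\lambda\,d\Omega\,\mu(da)\,\mu(da')\,dt\,dt'/T^2 .
$$

Thus $\sigma$ scales as the inverse SNR. Condition (L2) allows antenna patterns, the rotation of the Earth, and parameter-dependent, correlated errors. It excludes exact degeneracies among the $k+m$ parameters. Condition (L3) places no restriction on the populations covered by the guarantee.

**Result 3 (optimal false alarm law).** *Assume (L1)–(L3) and fix an efficiency $\eta\in(0,1)$. For each class of searches below, the least level $\alpha$ at which efficiency $\eta$ is achievable lies between two positive constant multiples of the listed expression. The constants depend only on $A$, $D$, $k$, $m$ and $\eta$.*

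| | Data used to judge a pair | Level must hold for | Least $\alpha$ |
|---|---|---|---|
| (a) | whole catalog | $\pi_0$ only | $M\sigma^{k+m}\,\Delta/T$ |
| (b) | that pair only | every isotropic population | $M\sigma^{m}\,\Delta/T$ |
| (c) | whole catalog | every isotropic population | $(1+M\sigma^{k})\,\sigma^{m}\,\Delta/T$ |
| (d) | whole catalog | every population, isotropic or not | $(1+M\sigma^{k+m})\,\Delta/T$ |

*Row (c) is attained by equations (5) and (11).*

The upper bounds are proved in Appendix B and the lower bounds in Appendix C.

Row (a) is the ideal case, in which the assumed population is the true one. Row (b) covers every search that applies a fixed threshold to a pair statistic, including cross-correlations and Bayes factors with fixed priors. If such a search is tuned to reach row (a), there is an isotropic population for which its true FAR is larger by a factor of order $\sigma^{-k}$ at least.

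Row (c) improves on row (b) by the factor $M/(1+M\sigma^k)$, which is of order $\min(M,\sigma^{-k})$. Relative to row (a), it costs the factor

$$
1+\frac{1}{M\sigma^k}. \tag{13}
$$

The quantity $M\sigma^k$ is, up to a constant, the expected number of pairs with compatible masses and spins. Once the catalog contains a few such pairs, knowing the population no longer improves the order of the FAR. This requires only $N\gtrsim\sigma^{-k/2}$ events, far fewer than the $\sigma^{-k}$ needed to map the population at the measurement resolution.

Row (d) shows what isotropy contributes. A search that relies only on uniform arrival times cannot go below order $\Delta/T$, however loud the events are. Isotropy lowers this floor by $\sigma^m$.

### 6.2 Explicit costs at finite SNR

If $\pi_0$ were known to be correct, $B_I/M$ would satisfy equation (7) for an unlensed catalog. Equation (6) is smaller than this by the factor $c\,\bar b$.

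Under $Q$, a pair of unlensed events contributes to $\bar b$ with mean $\mathbb E\,b=1$. A pair made of the image $x_i$ and an unlensed event contributes with mean $R_i=\int b(x_i,x)\,p_0(x)\,dx$. This is the factor by which the marginal of $\nu$ favors that image over $\pi_0$. There are $N-2$ such pairs for each image, and $(N-2)/M\le2/N$. Therefore,

$$
\mathbb E_Q\big[\bar b\mid\text{the two images}\big]\le1+\frac{b_*}{M}+\frac{2(R_1+R_2)}{N}. \tag{14}
$$

The catalog of Chakraborty & Mukherjee (2025) has $N=469$ and $M=109{,}746$. For a candidate with $b_*\le10^4$ and $R_1,R_2\le10$, the right side of equation (14) is below $1.18$. Their false positive probability of $10^{-4}$ per pair corresponds to about 11 false pairs, for one population. The threshold $\Lambda\ge100$ gives at most $0.01$ expected false pairs, or about $9\times10^{-8}$ per pair, for every population. We have not computed the efficiency at this threshold. Result 2 limits how much better any other population-independent search could do.

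A threshold based on the mean of $B$ is more conservative than one based on its exact background. For separable measurements, this loss can also be removed.

Let the test $B>B_t$ have a false positive probability $\gamma>0$ per pair under $\pi_0$, and an efficiency $\eta_0$. By the Neyman–Pearson lemma, it is the best pair test for that population. Take $f=\mathbf 1\{B>B_t\}$, and let $g$ be its conditional mean, as in Section 5. Our search then reports a pair when $B>B_t$ and $S\le\alpha$. Define

$$
G=\sup g,\qquad G_1=\sup_u\int g(u,u')\,p_0(u')\,du',\qquad \zeta=\frac{G+2NG_1}{M\gamma}. \tag{15}
$$

**Result 4 (recovery of the optimal operating point).** *For separable measurements and $0<\epsilon\le1$, this search with $\alpha=(1+\epsilon)M\gamma$ has population-independent level $\alpha$ and efficiency at least $\eta_0-6\zeta/\epsilon^2$.*

The proof is in Appendix A. At fixed $B_t$, we have $\zeta=O(1/N)$. As the catalog grows, the population-independent search thus approaches every such point of the optimal receiver operating characteristic.

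### 6.3 An exact optimum for a chosen event

One may instead ask for a guarantee on the counterparts of one event $x_1$, such as a candidate of exceptional mass. This problem has an exact solution for any network, with no calibration factor.

We condition on $x_1$. Let $n=N-1$, and let $q(x)\propto\ell(x_1,x)$ be the normalized density of its counterpart. Let $\pi_\star$ be the population that maximizes the concave functional

$$
J(\pi)=\int\frac{q+(n-1)p_0}{n}\,\ln\frac{p_\pi}{p_0}\,dx, \tag{16}
$$

and write $p_\star=p_{\pi_\star}$. A maximizer exists if $\theta$ ranges over a compact metric space, $p_\theta(x)$ is continuous in $\theta$, and the integral is finite with $p_\pi$ replaced by $\sup_\theta p_\theta$. We assume these conditions. For $j=2,\dots,N$, define

$$
\Lambda^\star_j=\frac1n\,\frac{q(x_j)}{p_\star(x_j)}\prod_{i\ne1,j}\frac{p_0(x_i)}{p_\star(x_i)} . \tag{17}
$$

**Result 5 (targeted search).** *For every population, $\mathbb E_\pi[\sum_j\Lambda^\star_j\mid x_1]\le1$. Let $\Lambda'_j\ge0$ be any statistics with this property. If one of the $n$ events, at a random position $*$, is drawn from $q$ and the others from $p_0$, then $\mathbb E[\Lambda'_*/\Lambda^\star_*]\le1$.*

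The population $\pi_\star$ is a reverse information projection (Li 1999; Grünwald et al. 2024). The proof in Appendix D adapts the averaging argument of Turner et al. (2021) to this setting.

## 7. Discussion and future prospects

The astrophysical FAR of a lensing search has so far been stated for an assumed population. We have shown that it can be bounded for all isotropic populations at once, by normalizing a pair statistic with the intrinsic overlaps found in the catalog. The Bayesian form of this statistic is optimal to within the factor $e^2c$. For loud events, the construction attains the least possible order of the FAR, which equals the known-population order once $M\sigma^k\gtrsim1$.

The results have several limitations:

- We have not evaluated $c$ for a real network at finite SNR. It may exceed 1 substantially for the Bayesian choice, and bounding it requires a maximization over two sets of source parameters. The constants in Result 3 are not optimized.
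- The guarantee requires a model of the noise and a family of waveforms containing the true signals. Enlarging the family preserves the guarantee, but can increase $c$.
- Result 1 covers pairs of unlensed events. It does not cover a wrong association involving an image whose true partner is also in the catalog.
- Our efficiency statements assume one lensed pair. A second pair with a very large $b$ raises $S$ and lowers the significance of the first.

Next-generation detectors will increase $M$ and reduce $\sigma$. Within the conditions of Result 3, the best guaranteed FAR at fixed catalog size falls as $\sigma^{k+m}$ until $M\sigma^k\sim1$, and as $\sigma^m$ thereafter. It therefore continues to improve with sensitivity even if the population remains unknown. The next step is to compute $c$ for the existing pipelines and apply equation (5) to the observed catalogs.

## Appendix A. The constant in Result 2 and the proof of Result 4

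**The constant.** The trapezoid rule for the convex function $1/(1+s)$ gives $\ln(1+z)\le z(2+z)/[2(1+z)]$ for $z\ge0$. With $z=2/(N-2)$, this yields

$$
-(N-2)\ln\Big(1-\frac2N\Big)\le2-\frac2N .
$$

Also, $-\ln(1-1/N)\le1/(N-1)\le2/N$. Adding the two inequalities shows that the prefactor in equation (10) is at least $e^{-2}$.

**Result 4.** The level follows from Result 1 with $c=1$. For the efficiency, put $\alpha_0=M\gamma$ and write $S=S'+S''$, where $S'$ is the sum over pairs of unlensed events. Each term of $S'$ has mean $\gamma$, so $\mathbb E S'\le\alpha_0$.

Each term has variance at most $G\gamma$. Two terms that share one event have covariance at most $G_1\gamma$, and disjoint terms are independent. Each pair shares an event with fewer than $2N$ other pairs. Hence

$$
\operatorname{Var}S'\le M\gamma\,(G+2NG_1)=\zeta\alpha_0^2 .
$$

The remaining terms satisfy $\mathbb E S''\le G+2(N-2)G_1\le\zeta\alpha_0$. The inequalities of Chebyshev and Markov now give

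$$
Q\big(S>(1+\epsilon)\alpha_0\big)
\le Q\big(S'>(1+\tfrac\epsilon2)\alpha_0\big)+Q\big(S''>\tfrac\epsilon2\alpha_0\big)
\le\frac{4\zeta}{\epsilon^2}+\frac{2\zeta}{\epsilon}\le\frac{6\zeta}{\epsilon^2}.
$$

The lensed pair has $B>B_t$ with probability $\eta_0$, and the result follows. ∎

## Appendix B. Upper bounds in Result 3

**Estimation errors.** The maximum-likelihood waveform $\hat h$ satisfies $\|y-\hat h\|\le\|y-h\|=\|n\|$, so $\|\hat h-h\|\le2\|n\|$. By equation (12),

$$
d(\hat\lambda,\lambda)+d(\hat\Omega,\Omega)\le2A\sigma\|n\| .
$$

For two events, the sum of these errors is at most $r\sigma$, where $r=2A(\|n\|+\|n'\|)$. The variable $r$ is independent of all source parameters and has finite exponential moments of every order. We choose $K$ in equation (11) so that $P(r>K)\le(1-\eta)/2$.

**Calibration.** Fix $\theta$, $\theta'$ and $\xi$. Let $g^\circ$ and $S^\circ$ be the values of $g$ and $S$ when the two estimates $\hat\lambda,\hat\lambda'$ are replaced by $\lambda,\lambda'$. By the triangle inequality, this replacement changes each term of $S$ by a factor between $e^{-r}$ and $e^{r}$. Therefore,

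$$
\frac gS\ge e^{-2r}\,\frac{g^\circ}{S^\circ}. \tag{B1}
$$

If $f=1$, then $d(\lambda,\lambda')+d(\Omega,\Omega')\le(K+r)\sigma$, and in particular $g^\circ\ge e^{-K-r}$. Thus

$$
\frac fS\le e^{K+2r}\,\frac{g^\circ}{S^\circ}\;\mathbf 1\{|t-t'|\le\Delta\}\;\mathbf 1\{d(\Omega,\Omega')\le(K+r)\sigma\}. \tag{B2}
$$

At fixed noise, the two indicators have means at most $2\Delta/T$ and $A(K+r)^m\sigma^m$, and they are independent. The upper bound in (L1) holds for radii above 1 as well, since $A\ge1$. Averaging equations (B1) and (B2), we find that equation (4) holds with

$$
c=C_1\,\sigma^m\,\frac\Delta T,\qquad
C_1=\frac{2A\;\mathbb E\big[e^{K+2r}(K+r)^m\big]}{\mathbb E\big[e^{-2r}\big]}<\infty .
$$

**Row (c).** The level follows from Result 1. The lensed pair has $f=1$ whenever $r\le K$, and its weight is at most 1.

Every other pair contains an unlensed event. Its $\lambda$ is independent of the other member and has density at most $A$. By (L1),

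$$
\int e^{-d(\lambda,\lambda')/\sigma}\,d\lambda\le\int_0^\infty e^{-s}A(s\sigma)^k\,ds=A\,\Gamma(k+1)\,\sigma^k .
$$

Since $g\le e^{r}e^{-d(\lambda,\lambda')/\sigma}$, we have $\mathbb E_QS\le1+C_2M\sigma^k$, with $C_2=A^2\,\Gamma(k+1)\,\mathbb E[e^r]$.

By Markov's inequality, $S\le2(1+C_2M\sigma^k)/(1-\eta)$ except with probability $(1-\eta)/2$. With probability at least $\eta$, the lensed pair therefore has $\Lambda_*=1/(cS)\ge1/\alpha$, for

$$
\alpha=\frac{2C_1}{1-\eta}\,(1+C_2M\sigma^k)\,\sigma^m\,\frac\Delta T .
$$

**Rows (a) and (b).** Report every pair with $f=1$. The efficiency is at least $\eta$. For any $\theta$ and $\theta'$, an unlensed pair is reported with probability at most

$$
2A\,\mathbb E[(K+r)^m]\,\sigma^m\Delta/T,
$$

which gives row (b). Under $\pi_0$, the condition $d(\lambda,\lambda')\le(K+r)\sigma$ supplies the further factor $A^2(K+r)^k\sigma^k$ inside the expectation. This gives row (a).

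**Row (d).** Treat $(\lambda,\Omega)$ as the shared parameter of unknown distribution, and take the space of angles to be a single point. Conditions (L1)–(L3) then hold with $(k,m)$ replaced by $(k+m,0)$ and with a larger $A$. Both bounds in row (d) follow from those in row (c).

## Appendix C. Lower bounds in Result 3

Consider any search with efficiency at least $\eta$, and let $\varphi_I\in[0,1]$ be its probability of reporting the pair $I$ given the catalog. Let $\varphi(x,x')$ be the probability that it reports a pair with data $(x,x')$, placed at random among $N-2$ events from $p_0$.

**Lensed pairs.** Let $U$ be the mean of $\varphi$ over the noise, for two images with parameters $(\lambda,\Omega,a,a',t,t')$. Let $w\le AT/\Delta$ be the density in (L3). By the Cauchy–Schwarz inequality,

$$
\eta^2\le\Big(\int wU\,d\rho\Big)^2\le\int w^2d\rho\int U^2d\rho\le\frac{AT}{\Delta}\int U^2d\rho . \tag{C1}
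$$

**Gaussian shifts.** Let $P$ and $P'$ be Gaussian laws with identity covariance, whose means differ by at most $s$. Their likelihood ratio $L=dP/dP'$ satisfies $\mathbb E'L^2\le e^{s^2}$. Since $0\le\varphi\le1$, we have $(\mathbb E\varphi)^2=(\mathbb E'[\varphi L])^2\le e^{s^2}\,\mathbb E'\varphi$. Thus

$$
\mathbb E'\varphi\ge e^{-s^2}(\mathbb E\varphi)^2. \tag{C2}
$$

**Twins.** Let $\nu$ be the law of $((\lambda,a),(\lambda,a'))$, with $\lambda\sim d\lambda$ and $a,a'\sim\mu$ independent. Write $\mathbb E_{\rm tw}$ for the expectation over the corresponding twin pair, whose density is $b(x,x')p_0(x)p_0(x')$.

Keep only the angles with $d(\Omega,\Omega')\le\sigma$. For each $\Omega$, these have measure at least $\sigma^m/A$. By equation (12), the second waveform then lies within distance $A$ of its value at $\Omega'=\Omega$. Equations (C1) and (C2) give

$$
\mathbb E_{\rm tw}\varphi\ge\frac{\sigma^m}{A}\,e^{-A^2}\int U^2d\rho\ge\frac{e^{-A^2}}{A^2}\,\eta^2\,\sigma^m\frac\Delta T . \tag{C3}
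$$

**Unrelated pairs.** For two events from $\pi_0$, the density of the parameters is at least $A^{-2}$. Keep only $d(\lambda,\lambda')\le\sigma$ and $d(\Omega,\Omega')\le\sigma$. These have measure at least $\sigma^{k+m}/A^2$, and the waveform shift is at most $2A$. In the same way,

$$
\mathbb E_0\varphi\ge\frac{e^{-4A^2}}{A^5}\,\eta^2\,\sigma^{k+m}\frac\Delta T . \tag{C4}
$$

**Row (a).** The level at $\pi_0$ requires $\alpha\ge M\,\mathbb E_0\varphi$. Equation (C4) gives the bound.

**Row (b).** Here $\varphi_I$ depends only on the data of the pair $I$. For the population $\delta_\lambda\times\mu$, the expected number of false pairs is $M\,\mathbb E_{\rm tw}[\varphi\mid\lambda]$. Its average over $\lambda$ is $M\,\mathbb E_{\rm tw}\varphi$, so $\alpha\ge M\,\mathbb E_{\rm tw}\varphi$. Equation (C3) gives the bound.

**Row (c).** Apply equation (8) to $\Lambda'_I=\varphi_I/\alpha$, and use $\bar b\ge b_I/M$. This gives

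$$
e^2\alpha\ge\mathbb E_0\Big[\bar b\sum_I\varphi_I\Big]\ge\frac1M\sum_I\mathbb E_0[b_I\varphi_I]=\mathbb E_{\rm tw}\varphi .
$$

By equation (C3), $\alpha$ is at least a constant times $\sigma^m\Delta/T$. The bound of row (a) also applies. The larger of the two bounds is at least half their sum, which proves row (c). ∎

## Appendix D. Proof of Result 5

Write $\bar p=[q+(n-1)p_0]/n$. The set of populations is weakly compact. By the stated integrability condition and Fatou's lemma, $J$ is upper semicontinuous and bounded above. Since $J(\pi_0)=0$, it attains a finite maximum at some $\pi_\star$.

For any $\pi$ and $0<\epsilon\le1/2$, comparing $\pi_\star$ with $(1-\epsilon)\pi_\star+\epsilon\pi$ gives

$$
\int\bar p\;\frac1\epsilon\ln\Big[1+\epsilon\Big(\frac{p_\pi}{p_\star}-1\Big)\Big]dx\le0 .
$$

The factor multiplying $\bar p$ is at least $-2\ln2$, and it increases to $p_\pi/p_\star-1$ as $\epsilon$ decreases to zero. By monotone convergence, $\int\bar p\,p_\pi/p_\star\,dx\le1$.

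Put $X=\int p_\pi\,q/p_\star\,dx$ and $Y=\int p_\pi\,p_0/p_\star\,dx$. The last inequality reads $[X+(n-1)Y]/n\le1$. By independence and the inequality of arithmetic and geometric means,

$$
\mathbb E_\pi\Big[\sum_j\Lambda^\star_j\,\Big|\,x_1\Big]=XY^{n-1}\le\Big(\frac{X+(n-1)Y}{n}\Big)^n\le1 .
$$

When a counterpart is present, the event $*=j$ and the data have the joint density

$$
\frac1n\,q(x_j)\prod_{i\ne1,j}p_0(x_i)=\Lambda_j^\star\prod_{i\ne1}p_\star(x_i).
$$

Therefore,

$$
\mathbb E\Big[\frac{\Lambda'_*}{\Lambda^\star_*}\Big]\le\mathbb E_{\pi_\star}\Big[\sum_j\Lambda'_j\,\Big|\,x_1\Big]\le1 . \qquad∎
$$
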